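\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\newcommand{\hf}{\mathfrak h}
\newcommand{\tf}{\mathfrak t}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Thin rings in arbitrary fields]{Thin rings in arbitrary magnetic fields\\ and the onset of strong diamagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 35P15, 35B40, 35Q56}

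\begin{document}

\begin{abstract}
We consider the magnetic Neumann Laplacian in a planar ring of thickness $\eps$ with a uniform field $b$. We obtain asymptotics of its lowest eigenvalue, as $\eps\to0$, that cover all $b\ge0$, and we compute, uniformly in $b$, the smallest and largest slopes of this eigenvalue over one flux period. The Little--Parks oscillations destroy monotonicity up to fields of order $\eps^{-2}$. For every shape, the eigenvalue increases beyond $(B_\circ+o(1))\eps^{-2}$, where $B_\circ\approx2.47$ is a universal constant. This constant is attained by the circular ring and by no other. At lower fields, monotonicity can be gained and then lost again. The results apply to the Ginzburg--Landau functional for all values of the Ginzburg--Landau parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Ginzburg--Landau model in a ring}
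Let $\Omega\subset\R^2$ be a bounded, simply connected domain. We assume that its boundary is of class $C^3$, with length $\ell$ and curvature $k$ (positive for a disc). For small $\eps>0$, we consider the ring and its hole,
\[
\Omega_\eps=\{x\in\Omega:\dist(x,\partial\Omega)<\eps\},\qquad \omega_\eps=\Omega\setminus\overline{\Omega_\eps}.
\]
A superconductor filling $\Omega_\eps$, with Ginzburg--Landau (GL) parameter $\kappa>0$ and in an applied field $H>0$, has the energy
\begin{equation}\label{eq:GL}
\mathcal E_\eps(\psi,\Ab)=\int_{\Omega_\eps}\Big(|(\nabla-iH\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+H^2\int_\Omega|\curl(\Ab-\Fb)|^2dx.
\end{equation}
Here $\psi\in H^1(\Omega_\eps;\C)$. The fields $\Ab,\Fb\in H^1(\Omega;\R^2)$ are divergence free and tangent to $\partial\Omega$, and $\curl\Fb=1$. A critical point is called trivial if $\psi\equiv0$.

\subsection{The magnetic Laplacian}
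The stability of the trivial state is governed by the Neumann realization of $-(\nabla-ib\Fb)^2$ in $L^2(\Omega_\eps)$, with $b=H$. We denote its eigenvalues by $\lambda_j(\eps,b)$, $j\ge1$, and write $\lambda=\lambda_1$.

Helffer and Kachmar \cite{HK} found the asymptotics of $\lambda(\eps,b)$ when $\eps b\to0$ and when $b=a/\eps+c$. For $\eps b\to\infty$ they proved that $\lambda\to\infty$. They deduced that $\lambda(\eps,\cdot)$ is not monotone for a sequence of thicknesses, as the Little--Parks experiment \cite{LP} suggests. On the other hand, in a fixed smooth simply connected domain the lowest eigenvalue increases for large $b$ \cite{FH}, a property called strong diamagnetism.

We determine what happens between these two situations. The relevant parameter and the relevant flux are
\[
B=\eps^2b,\qquad \theta_\eps(b)=\frac b{4\pi}\big(|\Omega|+|\omega_\eps|\big).
\]
The asymptotics in \cite{HK} correspond to $B=\Oh(\eps)$. We allow every $B\ge0$.

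\subsection{The model operator}
Let $\mu(B,\xi,\delta)$ be the lowest eigenvalue, in $L^2(-\frac12,\frac12)$, of the form
\begin{equation}\label{eq:model}
\hf_{\xi,\delta}(f)=\int_{-1/2}^{1/2}\Big(\alpha|f'|^2+\alpha^{-1}(\xi+B\tau)^2|f|^2\Big)d\tau,\qquad \alpha=1-2\delta\tau+\frac{\delta^2}4,
\end{equation}
with domain $H^1$. The small parameter $\delta$ stands for $\eps k$. We have $\mu(B,-\xi,-\delta)=\mu(B,\xi,\delta)$, and we put
\[
\mu(B,\xi)=\mu(B,\xi,0),\qquad \Lambda(B)=\min_{\xi\in\R}\mu(B,\xi).
\]
Let $\Theta_0\approx0.59$ and $C_1\approx0.25$ be the de Gennes constants, recalled in Subsection~\ref{ss:large}.

\begin{thm}\label{thm:model}
For every $B\ge0$, the function $\mu(B,\cdot)$ has exactly one minimizer $\xi_B\ge0$. Put
\[
m(B)=\tfrac12\partial_\xi^2\mu(B,\xi_B),\qquad \mathcal C(B)=-B^{-1/2}\partial_\delta\mu(B,\xi_B,0),\qquad \mathcal C(0)=0.
\]
There exist constants $0<B_\circ<5.6<B_*<9$ with the following properties.
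\begin{itemize}
\item[(A)] If $B\le B_*$, then $\xi_B=\mathcal C(B)=0$. If $B>B_*$, then $\xi_B>0$ and $\mathcal C(B)>0$. Moreover $m(B_*)=0$, and $m(B)>0$ for $B\ne B_*$.
\item[(B)] $\Lambda$ is $C^1$ and strictly increasing. The function $\Lambda'-m/2$ is negative on $[0,B_\circ)$ and positive on $(B_\circ,\infty)$.
\item[(C)] As $B\to\infty$, $\Lambda'(B)\to\Theta_0$, $\mathcal C(B)\to C_1$, and $m(B)$ tends to a limit in $(0,2\Theta_0)$.
\end{itemize}
\end{thm}

Numerically $B_\circ\approx2.47$ and $B_*\approx6.49$; these values are not used in the proofs. For $0\le B<B_*$, we define $\beta(B)$ and $g(B)$ by the Taylor expansion
\begin{equation}\label{eq:taylor}
\mu(B,\xi,\delta)=\Lambda(B)+m(B)\big(\xi+\beta(B)\delta\big)^2+g(B)\delta^2+\Oh(|\xi|^3+|\delta|^3).
\end{equation}
We denote by $E_j(B,\theta)$ the eigenvalues of the Hill operator
\[
m(B)\Big(-i\frac d{ds}-\frac{2\pi\theta}\ell\Big)^2+g(B)\,k(s)^2\quad\text{in }L^2(\R/\ell\Z).
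\]
They are even and $1$-periodic in $\theta$.

\subsection{Main results}
The first result describes the eigenvalue for all fields.

\begin{thm}\label{thm:asy}
The following estimates hold as $\eps\to0$, uniformly in the indicated range of $b$.
\begin{itemize}
\item[(A)] For all $b\ge0$,
\[
\lambda(\eps,b)=\frac{1+\Oh(\eps)}{\eps^2}\,\min_{n\in\Z}\mu\Big(B,\frac{2\pi\eps}{\ell-\pi\eps}\big(n-\theta_\eps(b)\big)\Big).
\]
\item[(B)] Fix $j\ge1$ and $B_0<B_*$. For $0\le B\le B_0$,
\[
\lambda_j(\eps,b)=\eps^{-2}\Lambda(B)+E_j\big(B,\theta_\eps(b)-\beta(B)\big)+\Oh(\eps).
\]
\item[(C)] For all $B\ge1$,
\[
\lambda(\eps,b)=\eps^{-2}\Lambda(B)-\mathcal C(B)\|k\|_\infty\sqrt b+\Oh(\mathcal R),
\]
where $\mathcal R=b^{1/3}\min(B,\log^2b)^{2/3}+\eps\sqrt b=o(\sqrt b)$.
\end{itemize}
\end{thm}

We turn to monotonicity. Let $\Lip$ denote the best Lipschitz constant, and define
\[
\mathcal A_\Omega(B)=\begin{cases}\dfrac{|\Omega|}{2\pi}\Lip E_1(B,\cdot)&\text{if }B<B_*,\\[2mm] m(B)/2&\text{if $B\ge B_*$ and $\Omega$ is a disc},\\ 0&\text{if $B\ge B_*$ and $\Omega$ is not a disc}.\end{cases}
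\]
For a disc, $\mathcal A_\Omega=m/2$ for all $B$. We put $\sigma_\Omega=\Lambda'-\mathcal A_\Omega$.

\begin{thm}\label{thm:slope}
Let $s_-(\eps,b)$ and $s_+(\eps,b)$ be the infimum and the supremum of the one-sided derivatives of $\lambda(\eps,\cdot)$ on $[b,b+2\pi/|\Omega|]$. Then
\[
\lim_{\eps\to0}\ \sup_{b\ge1}\ \big|s_\pm(\eps,b)-\Lambda'(\eps^2b)\mp\mathcal A_\Omega(\eps^2b)\big|=0.
\]
\end{thm}

Thus, for small $\eps$, the eigenvalue is increasing near $b=B/\eps^2$ if $\sigma_\Omega(B)>0$. If $\sigma_\Omega(B)<0$, it decreases somewhere in every flux period near that field.

\begin{corol}\label{cor:threshold}
Let $b_\Omega(\eps)$ be the smallest $b_0\ge0$ such that $\lambda(\eps,\cdot)$ is increasing on $[b_0,\infty)$. Then
\[
0<\sup\{\sigma_\Omega<0\}\le\liminf_{\eps\to0}\eps^2b_\Omega(\eps)\le\limsup_{\eps\to0}\eps^2b_\Omega(\eps)\le\sup\{\sigma_\Omega\le0\}\le B_\circ.
\]
If $\Omega$ is a disc, then $\eps^2b_\Omega(\eps)\to B_\circ$. For every other domain the last inequality is strict.
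\end{corol}

For a disc, a single threshold separates the oscillating regime from the monotone one. This is false in general.

\begin{prop}\label{prop:reentrant}
There exist a smooth domain $\Omega$ and $0<B_1<B_2$ such that $\sigma_\Omega(0)<0$, $\sigma_\Omega(B_1)>0$ and $\sigma_\Omega(B_2)<0$.
\end{prop}

\subsection{Remarks}
\begin{enumerate}
\item {\bf Fields of order $1/\eps$.}\\
As $B\to0$, we have
\begin{equation}\label{eq:smallB}
\Lambda=\frac{B^2}{12}+\Oh(B^4),\quad m=1+\Oh(B^2),\quad \beta=\frac B6+\Oh(B^3),\quad g=\frac{B^2}{720}+\Oh(B^4).
\end{equation}
For $b=a/\eps+c$, Theorem~\ref{thm:asy} therefore gives
\[
\lambda(\eps,b)=\frac{a^2}{12}+\Big(\frac{2\pi}\ell\Big)^2\dist\Big(\frac{b|\Omega|}{2\pi}-\frac{a\ell}{4\pi},\Z\Big)^2+\Oh(\eps).
\]
This is \cite[Thm.~1.4]{HK}, except that the preprint version has a plus sign in front of $a\ell/4\pi$. The minus sign is the correct one, since the middle curve of the ring encloses less flux than $\partial\Omega$. We ask for one more derivative of the boundary than \cite{HK}.

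\item {\bf Annuli and bounded fields.}\\
The reduction of a thin ring to a curve for bounded $b$ goes back to Rubinstein and Schatzman \cite{RS}. Fournais and Persson Sundqvist \cite{FP} proved non-monotonicity in an annulus at bounded fields. Effective operators for thin Dirichlet tubes with a magnetic field are derived in \cite{KR}.

\item {\bf Fixed domains.}\\
The limit $B\to\infty$ in Theorem~\ref{thm:asy}~(C) matches the two-term formula of Helffer and Morame \cite{HM}, whose method of freezing the curvature we use. We also borrow two ideas from Fournais and Helffer \cite{FH}: derivatives can be deduced from asymptotics by concavity, and the flux is irrelevant when the ground state is small on an arc. L\'ena and Sundqvist \cite{LS} recently proved that the eigenvalue of the full disc is increasing for all $b>0$.

\item {\bf The superconducting film.}\\
The function $\mu(B,\xi)$ describes a film in a parallel field \cite{SG}. It was studied by Bolley and Helffer \cite{BH}. The splitting of its minimum at a thickness of $\Lambda(B_*)^{1/2}\approx1.8$ coherence lengths is well known numerically, and the corresponding crossover in annuli is computed in \cite{BVVM}. We know of no earlier proof that the splitting occurs exactly once. Note that for thin rings monotonicity begins well before it.

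\item {\bf What is not decided.}\\
Theorem~\ref{thm:slope} gives no sign at a zero of $\sigma_\Omega$. In particular, we do not prove that $\eps^2b_\Omega(\eps)$ converges when $\sigma_\Omega$ touches zero, without changing sign, after its last sign change.
\end{enumerate}

\subsection{The transition to the normal state}
The equivalence below is proved in \cite{HK} with $\eps_0$ depending on $\kappa$. We need it for $\kappa$ of order $1/\eps$ and larger. Let $K_\circ=\Lambda(B_\circ)^{1/2}\approx0.71$.

\begin{thm}\label{thm:GL}
There exists $\eps_0>0$, depending only on $\Omega$, such that for $\eps\le\eps_0$ and all $\kappa,H>0$, the functional \eqref{eq:GL} has a non-trivial critical point if and only if $\lambda(\eps,H)<\kappa^2$. Let $\mathcal S(\eps,\kappa)$ be the set of these fields $H$.
\begin{itemize}
\item[(A)] If $K>K_\circ$ and $\eps$ is small enough, then $\mathcal S(\eps,\kappa)$ is an interval for every $\kappa\ge K/\eps$.
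\item[(B)] If $\Omega$ is a disc and $0<K<K_\circ$, there exist $\kappa_\eps$ with $\eps\kappa_\eps\to K$ such that $\mathcal S(\eps,\kappa_\eps)$ is not an interval for small $\eps$.
\end{itemize}
\end{thm}

\subsection*{Notation}
The letters $C,c$ denote positive constants that do not depend on $\eps$, $b$ or the flux. The $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$.

\section{Proof of Theorem~\ref{thm:model}}

\subsection{Scaling}
For $B>0$, put $D=\sqrt B/2$, $z=\xi/\sqrt B$ and $x=z+\sqrt B\tau$. Then $\mu(B,\xi)=B\nu(z,D)$, where $\nu$ is the lowest Neumann eigenvalue of $-d^2/dx^2+x^2$ on $(p,q)=(z-D,z+D)$. Let $u>0$ be the normalized ground state, and set
\[
Y(x)=x^2-\nu,\qquad G=Yu^2-u'^2,\qquad w=u'/u,\qquad \Pi=Y(p)Y(q).
\]
The equation $u''=Yu$ and the formula for the variation of an endpoint \cite{DH} give
\begin{equation}\label{eq:G}
G'=2xu^2,\qquad \partial_z\nu=G(q)-G(p),\qquad \partial_D\nu=G(q)+G(p).
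\end{equation}
Since $\int Yu=0$, the convex function $Y$ changes sign and is positive at one endpoint at least. Hence, at a critical point of $\nu(\cdot,D)$,
\[
G_0:=G(p)=G(q)>0,\qquad p<-\sqrt\nu<\sqrt\nu<q.
\]
In particular $\partial_D\nu>0$ there, so $\bar\nu(D)=\min_z\nu(z,D)$ is strictly increasing.

We will use the following \emph{gap property}: the second eigenvalue is always at least $1$. Indeed, a second eigenfunction $f$ vanishes at some $x_0$, say $x_0\ge0$. On the part of $(x_0,q)$ where $x<x_0+1$ we have $\int f'^2\ge\frac{\pi^2}4\int f^2$, and on the rest $x^2\ge1$.

\subsection{Long intervals}\label{ss:large}
Let $\mu_{\rm dG}(r)$ be the lowest Neumann eigenvalue of $-d^2/dx^2+x^2$ on $(-r,\infty)$. It tends to $+\infty$ as $r\to-\infty$ and to $1$ as $r\to+\infty$. It has a unique minimizer $r_0$, which is non-degenerate, and its minimum is $\Theta_0\in(\frac12,1)$; see \cite[Sec.~3.2]{FHb}. The constant $3C_1$ is the square of the boundary value of the corresponding normalized ground state. We fix $\Theta_1\in(\Theta_0,1)$.

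A partition of unity gives $\nu(z,D)\ge\min_\pm\mu_{\rm dG}(D\pm z)-CD^{-2}$. For large $D$ and $z\ge0$, the condition $\nu\le\Theta_1$ therefore confines $r=D-z$ to a compact subset of $\{\mu_{\rm dG}<1\}$. On such a set, the half-line ground state is a quasi-mode with exponentially small error. By the gap property, the two eigenvalues differ by $\Oh(e^{-cD})$, and so do the two ground states in $H^1(p,q)$. The gap also bounds the $z$-derivatives of $\nu$ uniformly, so the derivatives converge exponentially too, by interpolation. Consequently, at a minimizer $z\ge0$,
\begin{equation}\label{eq:largeD}
\big(\bar\nu,\ D-z,\ \partial_z^2\nu,\ u(p)^2,\ u(q)\big)=\big(\Theta_0,\ r_0,\ \mu_{\rm dG}''(r_0),\ 3C_1,\ 0\big)+\Oh(e^{-cD}).
\end{equation}
In particular $\bar\nu(D)<\Theta_0$ for every $D$.

\subsection{An integral formula}
For $0\le y\le D$, let
\[
U(y)=u(z+y)u(z-y),\qquad S(y)=w(z+y)+w(z-y),\qquad T=U'/U.
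\]
From $w'=Y-w^2$ we get $(SU)'=4zyU$, and $S(D)=0$. Integrating twice,
\[
\log\frac{u(p)}{u(q)}=2zDI,\qquad\text{where}\quad I=\frac2D\int_0^D\!\!\int_y^Dy'\,\frac{U(y')}{U(y)}\,dy'dy.
\]
By \eqref{eq:G},
\begin{equation}\label{eq:dz}
\partial_z\nu=u(q)^2\big(Y(q)-Y(p)e^{4zDI}\big).
\end{equation}
Since $Y(q)-Y(p)=4zD$, differentiation at $z=0$ gives
\begin{equation}\label{eq:m0}
m_0:=\tfrac12\partial_z^2\nu(0,D)=2Du(D)^2\big(1-Y(D)I\big).
\end{equation}
At a critical point $z>0$, \eqref{eq:dz} gives $\sqrt\Pi=2zD/\sinh(2zDI)$. Together with \eqref{eq:m0} this shows that
\begin{equation}\label{eq:PiI}
I\sqrt\Pi\le1\quad\text{at every minimizer of }\nu(\cdot,D).
\end{equation}

We now bound $I$ from below at critical points. The function $Z=w+x$ solves $(u^2Z')'=2u^2Z$, and $Z(p)=p<0<q=Z(q)$. It has a zero at which $Z'>0$, and $u^2Z'$ increases as we move away from that zero in either direction. Hence $w'>-1$, which gives $T(y)\ge-2y$. Therefore
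\begin{equation}\label{eq:Ilarge}
I\ge1-\int_0^1e^{-D^2(1-t^2)}dt>0.71\qquad\text{for }D\ge\tfrac32.
\end{equation}
For the last step, the integral decreases in $D$, and at $D=\frac32$ it equals $e^{-9/4}\sum_{n\ge0}\frac{(9/4)^n}{n!\,(2n+1)}=0.285\ldots$

\subsection{The symmetric critical point}

\begin{lem}\label{lem:sym}
There exists $B_*\in(5.6,9)$ such that $m_0$ is positive and decreasing for $B<B_*$, vanishes at $B_*$, and is negative for $B>B_*$. Moreover $\nu(0,D)>0.44$ when $D^2=1.4$.
\end{lem}

\begin{proof}
Here $z=0$, so $u$ is even and decreases on $(0,D)$. We write $Y$ for $Y(D)$, and put $A=\int_0^Du(D)^2u^{-2}dx\le D$. Since $G=u^2w'$, we have $\int_y^D2xu^2dx=Yu(D)^2-u(y)^2w'(y)$. Thus $I=YA/D$, and
\[
m_0=2Du(D)^2(1-\Phi),\qquad \Phi=Y^2A/D.
\]
Let a dot denote $d/dD$. By \eqref{eq:G}, $\dot\nu=2Yu(D)^2\le Y/D$, so $\dot Y\ge2D-Y/D$. Differentiating the equation for $w$ gives $u(x)^2\dot w(x)=-\dot\nu\int_0^xu^2\ge-Yu(D)^2$. Since $A=\int_0^D\exp(2\int_x^Dw)\,dx$, it follows that $\dot A\ge1-YA^2$. If $\Phi\le1$, then $YA\le D/Y$, and
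\[
\frac{\dot\Phi}\Phi\ge\frac{4D}Y-\frac3D+\frac1A-YA\ge\frac{3D}Y-\frac3D+\frac1A>0,
\]
because $Y<D^2$. So $\Phi$ increases until it reaches $1$, and stays above $1$ afterwards.

At $D=\frac32$, the constant test function gives $\nu\le D^2/3$, so $Y\ge\frac32$ and $\Phi=YI>1$ by \eqref{eq:Ilarge}. At $D^2=1.4$, Temple's inequality for even functions, with the same test function, gives
\[
\nu\ge\frac{D^2}3-\frac{4D^4/45}{\pi^2/D^2-D^2/3}>0.44.
\]
Then $\Phi\le Y^2<1$. This locates $B_*$.

It remains to see that $2Du(D)^2=\phi_B(\frac12)^2$ decreases in $B$, where $\phi_B>0$ is the normalized ground state of $\hf_{0,0}$. For $B<\tilde B$, the Wronskian $\phi_B\phi_{\tilde B}'-\phi_B'\phi_{\tilde B}$ vanishes at $0$ and $\frac12$, and its derivative changes sign once, from negative to positive. So $\phi_{\tilde B}/\phi_B$ decreases on $(0,\frac12)$. By the normalization, it is less than $1$ at $\frac12$.
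\end{proof}

\subsection{Uniqueness of the minimizer}

\begin{lem}\label{lem:sturm}
Fix $D$, and suppose that $\Pi<2$ at every minimizer of $\nu(\cdot,D)$. Then there is only one minimizer $z_D\ge0$. It is non-degenerate, unless $z_D=0$ and $m_0=0$, in which case $\partial_z^4\nu(0,D)>0$.
\end{lem}

\begin{proof}
We fix the energy $\nu=\bar\nu(D)\in(0,1)$ and vary the interval. Let $e$ and $o$ be the even and odd solutions of $f''=Yf$ with $e(0)=o'(0)=1$. Comparison with $\sin(\sqrt\nu x)$ on $(0,\sqrt\nu]$ shows that $o,o'>0$ on $(0,\infty)$. On $(\sqrt\nu,\infty)$, the function $-e'/o'$ has derivative $-Y/o'^2<0$. Let $R$ be its inverse.

The solution $e+\rho o$ has zero derivative at $R(\rho)$, where its value is $1/o'>0$. As $e/o$ decreases, this solution is positive on $[0,R(\rho)]$. Hence the intervals $(-r,q)$ with $\sqrt\nu<r\le q$ and lowest eigenvalue $\nu$ are exactly those with
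\[
r=R(\rho),\qquad q=R(-\rho),
\]
where $\rho\ge0$ runs through the interval on which both are defined. Their length $L(\rho)=r+q$ is at most $2D$, because $\bar\nu$ is strictly increasing. The minimizers of $\nu(\cdot,D)$ correspond to the maximizers of $L$.

Put $h=|R'|^{-1/2}$, so that $1/h$ is the value of $o'/\sqrt Y$ at $x=R(\rho)$. A direct computation gives
\[
\Big(\frac{o'}{\sqrt Y}\Big)''=W\frac{o'}{\sqrt Y},\qquad W=Y+\frac2Y+\frac{3\nu}{Y^2}.
\]
Since $d/d\rho=-h^{-2}d/dx$, this means that $h''=-W(R)h^{-3}$. The derivative $L'$ has the sign of $\Delta(\rho)=h(\rho)-h(-\rho)$. With $\Pi=Y(r)Y(q)$, we have
\begin{gather*}
\Delta''=\frac{W(q)}{h(-\rho)^3}-\frac{W(r)}{h(\rho)^3},\qquad
\frac{\Pi'}{2\Pi}=\frac q{Y(q)h(-\rho)^2}-\frac r{Y(r)h(\rho)^2},\\
W(r)-W(q)=\big(Y(q)-Y(r)\big)\Big(\frac2\Pi-1+\frac{3\nu(Y(q)+Y(r))}{\Pi^2}\Big).
\end{gather*}
As $x/Y(x)$ decreases on $(\sqrt\nu,\infty)$, we obtain the implication
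\begin{equation}\label{eq:impl}
\rho>0,\quad\Delta\le0,\quad\Pi<2\qquad\Longrightarrow\qquad\Delta''<0,\quad\Pi'<0.
\end{equation}

Let $\rho_0\ge0$ maximize $L$. Then $\Delta(\rho_0)=0$, $\Delta'(\rho_0)\le0$ and $\Pi(\rho_0)<2$. If $\rho_0>0$, then $\Delta'(\rho_0)<0$; otherwise \eqref{eq:impl} would make $L'$ negative on both sides of $\rho_0$. If $\rho_0=0$ and $\Delta'(0)=0$, then $h'(0)=0$ and $\Delta'''(0)=2W'(R(0))h(0)^{-5}<0$, because $Y(R(0))^2<2$.

In all cases, $\Delta<0$, $\Delta'<0$ and $\Pi<2$ immediately to the right of $\rho_0$. By \eqref{eq:impl}, these inequalities persist. So $L$ decreases strictly after $\rho_0$, and the maximizer is unique.

Finally, $\partial_D\nu>0$ at the minimizer, and $z=(q-r)/2$ has positive derivative in $\rho$. Hence $\nu(z,D)-\bar\nu(D)$ and $2D-L(\rho)$ vanish to the same order, which we have found to be two or four as stated.
\end{proof}

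On any interval $0\le B\le\bar B$ where the lemma applies, $\xi_B$ is continuous, by uniqueness. By Lemma~\ref{lem:sym}, the set where $\xi_B=0$ is then open and closed in $[0,\bar B]\cap[0,B_*)$, and it contains $0$. So $\xi_B=0$ exactly when $B\le B_*$.

At a critical point,
\begin{equation}\label{eq:Pi}
\Pi=(D^2-z^2+\nu)^2-4\nu D^2\le(D^2-\nu)^2.
\end{equation}
Thus Lemma~\ref{lem:sturm} applies for $D^2\le1.4$. By Lemma~\ref{lem:sym} and the monotonicity of $\bar\nu$,
\begin{equation}\label{eq:044}
\bar\nu(D)>0.44\qquad\text{for }D^2\ge1.4.
\end{equation}
This bound allows us to verify the hypothesis for all $D$.

\begin{lem}\label{lem:Pi}
For every $D>0$, we have $\Pi<2$ at every minimizer of $\nu(\cdot,D)$.
\end{lem}

\begin{proof}
Suppose that $\Pi\ge2$, and put $X=D^2$. By \eqref{eq:PiI}, $I<0.71$, so $X<2.25$ by \eqref{eq:Ilarge}. By \eqref{eq:Pi} and \eqref{eq:044}, $X\ge\sqrt2+\nu>1.85$ and
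\[
(X-z^2+\nu)^2\ge2+1.76X>X^2.
\]
As $X-z^2=|p|q>0$, this gives $z^2<\nu$. Hence $T'\le2(z^2+y^2-\nu)\le2y^2$, and $T(D)=0$ yields $T(y)\ge-\frac23(D^3-y^3)$.

We use this bound on $(D/2,D)$, and $T(y)\ge-2y$ on $(0,D/2)$. Jensen's inequality for the probability measure $3D^{-3}y'\,dy'dy$ on $\{0<y<y'<D\}$ gives
\[
\log\frac{3I}{2X}\ge\frac3{2D^3}\int_0^Dy(X-y^2)T(y)\,dy\ge-\frac{17}{160}X-\frac{397}{4480}X^2.
\]
So $I\ge\frac23X\exp(-0.11X-0.09X^2)$. The right side is log-concave in $X$, and it exceeds $0.73$ at $X=1.85$ and at $X=2.25$. This contradicts $I<0.71$.
\end{proof}

\subsection{End of the proof}
The assertions on $\xi_B$ and $m$ in (A) are now proved, and uniqueness of the minimizer implies that $\Lambda$ is $C^1$.

We compute $\mathcal C$. At $z=z_D$, let $M_n=\int x^nu^2$, so that $M_1=0$, and write $[u^2]=u(q)^2-u(p)^2$. We integrate by parts in two ways, using either \eqref{eq:G} or $u''=Yu$:
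\[
\int G=2DG_0-2M_2=2M_2-2\nu,\qquad \int xG=2zDG_0-M_3=2M_3+\tfrac12[u^2].
\]
Eliminating $M_2$ and $M_3$, we find from the Feynman--Hellmann formula that
\[
-\mathcal C=2\int(x-z)(G+\nu u^2)\,dx=\tfrac13\big(2zDG_0+[u^2]\big).
\]
Since $[u^2]=-4zDG_0/\Pi$, we obtain
\begin{equation}\label{eq:C}
\mathcal C=\frac13\big(u(p)^2-u(q)^2\big)\Big(1-\frac\Pi2\Big),\qquad \Lambda'=\bar\nu+DG_0=2M_2.
\end{equation}
Lemma~\ref{lem:Pi} now completes the proof of (A).

Let $\phi>0$ be the normalized ground state of $\hf_{\xi_B,0}$. Second order perturbation theory, with the corrector written as $\varphi\phi$, gives
\begin{equation}\label{eq:mvar}
m(B)=\min_{\varphi\text{ real}}\Big\{1+\int\varphi'^2\phi^2\,d\tau+4\int(\xi_B+B\tau)\varphi\,\phi^2\,d\tau\Big\}.
\end{equation}
The choice $\varphi=-\Lambda'(\xi_B+B\tau)/B$ yields $m\le1-\Lambda'^2$. For $B\ge5.6$, \eqref{eq:044} and \eqref{eq:C} then give $\Lambda'>0.44$ and $m/2<0.41$.

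For $B\le5.6$ we have $\Lambda=\mu(B,0)$, and the gap among even functions is at least $4\pi^2-B^2/12>36$. Since $\tau^4\le\tau^2/4$, second order perturbation theory gives
\[
\Lambda''\ge2\Big(1-\frac{B^2}{36}\Big)\int\tau^2\phi^2\,d\tau>0.
\]
With Lemma~\ref{lem:sym}, $\Lambda'-m/2$ is strictly increasing on $[0,5.6]$, and it equals $-\frac12$ at $0$. This proves (B).

Part (C) follows from \eqref{eq:largeD} and \eqref{eq:C}, because $G_0=Y(q)u(q)^2$ and $\Pi=G_0Y(q)/u(p)^2$ are exponentially small. We record that
\begin{equation}\label{eq:exp}
\Lambda(B)/B=\Theta_0+\Oh(e^{-c\sqrt B}),\qquad \mathcal C(B)=C_1+\Oh(e^{-c\sqrt B}).
\end{equation}
Finally, \eqref{eq:smallB} follows by expanding $\mu=\int\alpha^{-1}(\xi+B\tau)^2d\tau+\Oh(\xi^4+B^4)$, which is analytic near the origin. \qed

\subsection{The effect of the curvature}

\begin{lem}\label{lem:curv}
Uniformly for $B\ge1$, as $\delta\to0$,
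\[
\inf_{\pm\xi\ge0}\mu(B,\xi,\delta)=\Lambda(B)\mp\sqrt B\,\mathcal C(B)\,\delta+\Oh(B|\delta|^{4/3}).
\]
The upper bound is given by the ground state of $\hf_{\pm\xi_B,0}$.
\end{lem}

\begin{proof}
By symmetry we take $z\ge0$. For $D\ge\frac12$,
\begin{equation}\label{eq:growth}
\nu(z,D)-\bar\nu(D)\ge c\min\big(1,(z-z_D)^4\big).
\end{equation}
For large $D$ this follows from Subsection~\ref{ss:large}. For bounded $B$ away from $B_*$, it follows from Lemma~\ref{lem:sturm} and compactness. Near $B=B_*$ and $z=0$, the same lemma shows that $\nu$ is a uniformly convex function of $z^2$, and $(z^2-z_D^2)^2\ge(z-z_D)^4$.

We have $\hf_{\xi,\delta}=\hf_{\xi,0}+\delta\hf'+\Oh(\delta^2)\hf_{\xi,0}$ with $|\hf'|\le\hf_{\xi,0}$. Hence only $z$ close to $z_D$ matters. There the gap property gives
\[
B^{-1}\mu(B,\xi,\delta)=\nu(z,D)+\delta\nu_1(z,D)+\Oh(\delta^2),
\]
where $\nu_1$ is uniformly Lipschitz in $z$ and $\nu_1(z_D,D)=-\mathcal C/\sqrt B$. We conclude by \eqref{eq:growth} and the inequality $ct^4-C|\delta|t\ge-C'|\delta|^{4/3}$.
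\end{proof}

\section{Proof of Theorem~\ref{thm:asy}}

\subsection{Area-preserving coordinates}
The middle curve of $\Omega_\eps$ has length $\ell_\eps=\ell-\pi\eps$. Let $s\in\R/\ell_\eps\Z$ be its arc length, and $t\in(-\eps/2,\eps/2)$ the signed distance to it, positive towards the hole. We keep the notation $k(s)$ for its curvature. At corresponding points, the curvatures of all the parallel curves in the ring differ by $\Oh(\eps)$.

We replace $t$ by
\[
y=t-\frac{k(s)}2\Big(t^2-\frac{\eps^2}4\Big)\in\Big(-\frac\eps2,\frac\eps2\Big).
\]
Then $\partial_ty=1-kt$, so the area element is $ds\,dy$. We put
\[
\alpha=(1-kt)^2=1-2ky+\frac{k^2\eps^2}4,\qquad \zeta=\partial_sy\big|_t=\Oh(\eps^2).
\]
The one-forms $b\Fb\cdot dx$ and $(2\pi\theta_\eps(b)/\ell_\eps-by)\,ds$ have the same differential and the same circulation. After a change of gauge, the quadratic form of our operator is therefore
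\begin{equation}\label{eq:Q}
Q_{b,\theta}(v)=\int\Big(\alpha|\partial_yv|^2+\alpha^{-1}|(P+by-i\zeta\partial_y)v|^2\Big)ds\,dy,\qquad P=-i\partial_s-\frac{2\pi\theta}{\ell_\eps},
\end{equation}
in $L^2(ds\,dy)$, with $\theta=\theta_\eps(b)$.

From now on $\theta$ is a free parameter, and $\lambda(\eps,b,\theta)$ is the lowest eigenvalue of $Q_{b,\theta}$. This amounts to allowing any vector potential with curl $b$ in the ring. All estimates will be uniform in $\theta$.

Let $Q^0$ be the form \eqref{eq:Q} with $\alpha=1$ and $\zeta=0$. Then $|Q_{b,\theta}-Q^0|\le C\eps Q^0$ for all $b$, and $Q^0$ is diagonalized by Fourier series. This proves part (A). Since $\mu(B,\xi)\le\Lambda(B)+(\xi-\xi_B)^2$, we also obtain
\begin{equation}\label{eq:lead}
\lambda(\eps,b,\theta)=(1+\Oh(\eps))\,\eps^{-2}\Lambda(B)+\Oh(1).
\end{equation}

\subsection{The regime $B\le B_0$}
We rescale by $y=\eps\tau$. Let $\phi$ be the normalized ground state of $\hf_{0,0}$, which is even. We write $v=v^\parallel(s)\phi+v^\perp$, with $v^\perp(s,\cdot)$ orthogonal to $\phi$. Put $\tf=\eps^2Q_{b,\theta}-\Lambda\|\cdot\|^2$, let $\tf^0$ be the same with $Q^0$, and set
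\[
\mathcal N(v)^2=\eps^2\|v\|^2+\eps^2\|Pv\|^2+\|v^\perp\|^2+\|\partial_\tau v^\perp\|^2.
\]

\medskip\noindent{\bf Step 1: Coercivity.}
By Theorem~\ref{thm:model}, $\mu(B,\xi)\ge\Lambda+c\xi^2$ for all $\xi$. Hence $\tf^0(v)\ge c\eps^2\|Pv\|^2$. Since $\int\tau\phi^2=0$, we have $|\langle Pv,\tau v\rangle|\le C\|Pv\|\|v^\perp\|$, and so
\[
\tf^0(v)\ge c\big(\|v^\perp\|^2+\|\partial_\tau v^\perp\|^2\big)-C\eps\|Pv\|\|v^\perp\|.
\]
These two bounds give $\tf^0(v)+\eps^2\|v\|^2\ge c\,\mathcal N(v)^2$. Next,
\[
(\tf-\tf^0)(v)=2\eps\int k\tau\big(|(\eps P+B\tau)v|^2-|\partial_\tau v|^2\big)+\Oh(\eps^2)\big(\|v\|^2+\mathcal N(v)^2\big).
\]
By parity, the integral vanishes if $\eps P$ is dropped and $v$ is replaced by $v^\parallel\phi$. It is therefore $\Oh(\mathcal N\|v\|+\mathcal N^2)$. For a large enough constant $K$ and small $\eps$, we obtain
\begin{equation}\label{eq:coer}
\tf(v)+K\eps^2\|v\|^2\ge c\,\mathcal N(v)^2.
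\end{equation}

\medskip\noindent{\bf Step 2: Approximation of the resolvent.}
We expand, in the sense of sesquilinear forms,
\[
\hf_{\xi,\delta}-\Lambda=\hf_0+\xi\hf_1+\delta\hf_2+\xi^2+4B\xi\delta\tau^2+\delta^2\hf_{22}+\cdots
\]
Correspondingly, $\tf=\hf_0+\eps\tf_1+\eps^2\tf_2+\mathfrak r$, where
\[
\tf_1=\hf_1P+\hf_2k,\qquad \tf_2=P^2+2B\tau^2(Pk+kP)+\hf_{22}k^2-iB\eps^{-2}(\tau\zeta\partial_\tau+\partial_\tau\tau\zeta).
\]
The remainder satisfies $|\mathfrak r(v',v)|\le C\eps^3|v'|_1|v|_1$, with $|v|_1=\|v\|+\|Pv\|+\|\partial_\tau v\|\le C\mathcal N(v)/\eps$.

Let $\phi_1,\phi_2$ be the real odd solutions of $\hf_0(\phi_i,\cdot)=-\hf_i(\phi,\cdot)$. Let
\[
\mathcal L=m(P+\beta k)^2+gk^2,
\]
and increase $K$ so that $\mathcal L+K\ge1$. Given $F\in L^2$, define
\[
f=(\mathcal L+K)^{-1}F^\parallel,\qquad v_1=(Pf)\phi_1+kf\phi_2,\qquad v_0=f\phi+\eps v_1.
\]
Then $\|f\|+\|Pf\|+\|P^2f\|\le C\|F\|$. In $\tf(v_0,v)$, the terms of order $1$ and $\eps$ cancel, so
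\[
\tf(v_0,v)=\eps^2\big[\tf_1(v_1,v)+\tf_2(f\phi,v)\big]+\Oh(\eps^2\|F\|\mathcal N(v)).
\]
In the bracket, every $P$ can be moved onto the first argument. The contribution of $v^\perp$ is thus $\Oh(\|F\|\mathcal N(v))$. In the contribution of $v^\parallel\phi$, the term containing $\zeta$ vanishes, because $\phi$ is real. The other terms are the second order perturbation coefficients of $\mu$ in $(\xi,\delta)$, with $\xi^2$, $2\xi\delta$, $\delta^2$ replaced by $P^2$, $Pk+kP$, $k^2$. By \eqref{eq:taylor}, they sum to $\langle\mathcal Lf,v^\parallel\rangle$. Hence
\[
\big|\tf(v_0,v)+K\eps^2\langle v_0,v\rangle-\eps^2\langle F,v\rangle\big|\le C\eps^2\|F\|\,\mathcal N(v)\qquad\text{for all }v.
\]

Let $\mathcal H$ be the operator of the form $\eps^{-2}\tf$. We take $v=v_0-(\mathcal H+K)^{-1}F$ and use \eqref{eq:coer}. This gives $\mathcal N(v)\le C\eps^2\|F\|$, and therefore
\[
\big\|(\mathcal H+K)^{-1}F-\big((\mathcal L+K)^{-1}F^\parallel\big)\phi\big\|\le C\eps\|F\|.
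\]
So the $j$-th eigenvalues of $\mathcal H$ and $\mathcal L$ differ by $\Oh(\eps)$. Since $\int k\,ds=2\pi$, a change of gauge removes $\beta k$ from $\mathcal L$ and replaces $\theta$ by $\theta-\beta$. Passing from the middle curve to $\partial\Omega$ costs another $\Oh(\eps)$. This proves part (B), for every $\theta$.

\subsection{The regime $B\ge1$}\label{ss:C}
\noindent{\bf Step 1: Freezing the curvature.}
Take a quadratic partition of unity in $s$, subordinate to arcs of length $\eps^{1/3}$. The localization error is $\Oh(\eps^{-2/3})=\Oh(b\eps^{4/3})$. On an arc centered at $s_0$, dropping $\zeta$ and replacing $k$ by $k(s_0)$ multiplies the form by $1+\Oh(\eps^{4/3})$. The frozen form has Fourier fibers $\eps^{-2}\hf_{\xi,\eps k(s_0)}$. Lemma~\ref{lem:curv} gives, for all $v$,
\begin{equation}\label{eq:lower}
Q_{b,\theta}(v)\ge\int\Big(\eps^{-2}\Lambda(B)-\mathcal C(B)\sqrt b\,|k(s)|-Cb\eps^{4/3}\Big)|v|^2.
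\end{equation}
For the upper bound, choose $s_0$ where $|k|$ is maximal, and $\xi=\pm\xi_B$ with the sign of $k(s_0)$. The trial state is
\begin{equation}\label{eq:trial}
\chi\big(\eps^{-1/3}(s-s_0)\big)\exp\big(i(\xi/\eps+2\pi\theta/\ell_\eps)s\big)\,\phi_\xi(y/\eps),
\end{equation}
where $\chi$ is a real cut-off and $\phi_\xi$ is the ground state of $\hf_{\xi,0}$. It gives the matching bound with the same error $b\eps^{4/3}=b^{1/3}B^{2/3}$.

Put $\eps'=Mb^{-1/2}\log b$, where $M$ is a large constant. We have proved part (C) when $\eps<2\eps'$.

\medskip\noindent{\bf Step 2: The case $\eps\ge2\eps'$.}
By \eqref{eq:lead}, $\lambda\le\Theta_1b$, whereas $Q_{b,\theta}\ge b\|\cdot\|^2$ on functions vanishing at the boundary. The usual Agmon argument \cite[Sec.~8.2]{FHb} shows that, for all $B\ge1$, a normalized ground state satisfies
\begin{equation}\label{eq:agmon}
\int e^{c\sqrt b\,\dist(x,\partial\Omega_\eps)}|v|^2\le C.
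\end{equation}
Consider the two subrings of thickness $\eps'$ adjacent to $\partial\Omega$ and to $\partial\omega_\eps$. We split $v$ by a quadratic partition of unity into two pieces supported in these subrings and a third one vanishing near $\partial\Omega_\eps$. By \eqref{eq:agmon}, the localization error is $\Oh(1)$ if $M$ is large.

The third piece has energy at least $b$ times its squared norm. To the other two we apply \eqref{eq:lower} in the subrings, where $B'=M^2\log^2b$. By \eqref{eq:exp}, replacing $\Lambda(B')/B'$ and $\mathcal C(B')$ by their values at $B$ costs $\Oh(1)$. Hence, whether or not $\eps\ge2\eps'$,
\begin{equation}\label{eq:lower2}
\lambda\ge\eps^{-2}\Lambda(B)-\mathcal C(B)\sqrt b\int|k||v|^2-C\mathcal R.
\end{equation}

For the upper bound, we use \eqref{eq:trial} in the outer subring if $\|k\|_\infty=\max k$, and in the inner one otherwise. This state decays exponentially away from $\partial\Omega_\eps$, so it can be cut off at a cost $\Oh(1)$. This proves part (C), for every $\theta$. Comparing with \eqref{eq:lower2}, we also find that every normalized ground state satisfies
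\begin{equation}\label{eq:conc}
\mathcal C(B)\int\big(\|k\|_\infty-|k|\big)|v|^2\le C\mathcal R/\sqrt b.
\end{equation}

\section{Proof of Theorem~\ref{thm:slope} and its consequences}

\subsection{Preliminaries}
We use the following fact about concave functions. Suppose that $f_n(t)-Ct^2$ is concave, that $f_n\to f$ locally uniformly, and that $t_n\to t$. Then every limit point of the one-sided derivatives of $f_n$ at $t_n$ lies between the one-sided derivatives of $f$ at $t$. In particular, if the $f_n$ are $1$-periodic, then $\Lip f_n\to\Lip f$.

The function $E_1(B,\theta)-m(2\pi\theta/\ell)^2$ is concave in $\theta$. Comparing the values of $E_1$ at $\theta$ and $\theta\pm1$ gives $\Lip E_1\le m(2\pi/\ell)^2$. By the isoperimetric inequality,
\begin{equation}\label{eq:iso}
\mathcal A_\Omega(B)\le\frac{4\pi|\Omega|}{\ell^2}\,\frac{m(B)}2\le\frac{m(B)}2\qquad(B\ge0).
\end{equation}
Since $m(B_*)=0$, the functions $\Lambda'$, $m$ and $\mathcal A_\Omega$ are continuous on $[0,\infty]$. It is therefore enough to prove Theorem~\ref{thm:slope} along sequences with
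\[
\eps\to0,\qquad B=\eps^2b\to B_\infty\in[0,\infty],
\]
and we may pass to subsequences.

For a normalized ground state $v$ of $Q_{b,\theta}$, we introduce the current
\[
j=\alpha^{-1}\operatorname{Re}\big(\bar v\,(P+by-i\zeta\partial_y)v\big).
\]
Let $\rho$ be a real Lipschitz function, and let $\chi(s)$ be real with $e^{i\chi}$ periodic. The eigenvalue equation gives
\begin{equation}\label{eq:gsr}
0\le Q_{b,\theta}(\rho e^{i\chi}v)-\lambda\|\rho v\|^2=\int\big(|\nabla\rho|^2+\alpha^{-1}\chi'^2\rho^2\big)|v|^2+2\int\chi'\rho^2j,
\end{equation}
where $\nabla$ is the Euclidean gradient. Taking $\rho=1$ and $\chi$ small and periodic shows that $J=\int j\,dy$ does not depend on $s$. The one-sided derivatives of $\lambda(\eps,b,\theta)$ in $b$ and in $\theta$ equal $2\int yj$ and $-4\pi J$ respectively, for suitable ground states.

\subsection{Variation of the field at fixed flux}

\begin{lem}\label{lem:field}
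The one-sided derivatives of $\lambda(\eps,b,\theta)$ in $b$ tend to $\Lambda'(B_\infty)$, uniformly in $\theta$.
\end{lem}

\begin{proof}
Suppose first that $B_\infty<\infty$. The function $B\mapsto\eps^2\lambda(\eps,B/\eps^2,\theta)-CB^2$ is concave on $\R$. By \eqref{eq:lead}, it converges locally uniformly to the $C^1$ function $\Lambda(|B|)-CB^2$, and the claim follows.

Now let $B_\infty=\infty$. Take real functions $\rho_\pm(y)$ with $\rho_+^2+\rho_-^2=1$, with $\rho_\pm=1$ for $\pm y\ge\eps/4$, and with $|\rho_\pm'|\le C/\eps$. Put $y_\pm=y\mp\eps/2$. By \eqref{eq:agmon},
\[
r:=\sum_\pm\int|\nabla\rho_\pm|^2|v|^2=o(\eps^{-2}),\qquad \sum_\pm\|y_\pm\rho_\pm v\|^2\le C/b.
\]
We apply \eqref{eq:gsr} with $\rho=\rho_\pm$ and $\chi=2\pi ns/\ell_\eps$, and optimize over $n\in\Z$. This gives $|\int\rho_\pm^2j|\le C(1+\sqrt r)=o(1/\eps)$. Hence
\[
2\int yj=\Xi+o(1),\qquad\text{where}\quad \Xi=2\sum_\pm\int y_\pm\rho_\pm^2j.
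\]
If we replace $by$ by $by+ty_\pm$ in \eqref{eq:Q}, we get the form with field $b+t$ and another flux. We evaluate it on $\rho_\pm v$, sum over the two signs, and use \eqref{eq:lead}. For $|t|\le b/2$,
\[
\lambda+r+t\,\Xi+Ct^2/b\ge(\Theta_0-o(1))(b+t).
\]
Here $\lambda=(\Theta_0+o(1))b$ and $r=o(b)$. Taking $t=\pm\eta b$ gives $\limsup|\Xi-\Theta_0|\le C\eta$ for every small $\eta>0$.
\end{proof}

\subsection{Variation of the flux at fixed field}
Let $E=E_1(B_\infty,\cdot)$ if $B_\infty<B_*$. If $B_\infty\ge B_*$, let $E(\theta)=m(B_\infty)R^{-2}\dist(\theta,\Z)^2$ when $\Omega$ is a disc of radius $R$, and $E=0$ otherwise. In all cases, $\mathcal A_\Omega(B_\infty)=\frac{|\Omega|}{2\pi}\Lip E$.

\begin{lem}\label{lem:flux}
There exist numbers $e_\eps$ and $\vartheta_\eps$ such that $\lambda(\eps,b,\theta)=e_\eps+E(\theta-\vartheta_\eps)+o(1)$, uniformly in $\theta$.
\end{lem}

\begin{proof}
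If $B_\infty<B_*$, this is part (B) of Theorem~\ref{thm:asy}, which we proved for every $\theta$. In the next two cases $E=0$, and it suffices to show that $J\to0$ for arbitrary fluxes and ground states.

\medskip\noindent{\bf Case 1: $B_\infty=B_*$.}
We use the variable $\tau=y/\eps$, and let $\phi$ be the ground state of $\hf_{0,0}$ at $B_*$. By \eqref{eq:lead}, $\eps^2Q^0(v)\to\Lambda(B_*)$. The function $\mu(B_*,\cdot)$ has its only minimum at $0$, the eigenvalue there is simple, and $\mu$ grows like $\xi^2$. The Fourier decomposition therefore gives $\|\eps Pv\|\to0$ and $\|v^\perp\|\to0$.

Let $\varphi$ be a minimizer in \eqref{eq:mvar} at $B_*$. We apply \eqref{eq:gsr} with $\chi=\pm2\pi s/\ell_\eps$ and $\rho=1+\eps\chi'\varphi(\tau)$. Since $\eps\|j\|_1\le C$ and $\int\eps\varphi j\to B_*\int\tau\varphi\phi^2$, we obtain
\[
4\pi|J|\le\Big(\frac{2\pi}\ell\Big)^2\Big(1+\int\varphi'^2\phi^2+4B_*\int\tau\varphi\phi^2\Big)+o(1).
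\]
The bracket equals $m(B_*)=0$.

\medskip\noindent{\bf Case 2: $B_\infty>B_*$ and $\Omega$ is not a disc.}
Then $|k|$ is not constant, and $\mathcal C(B)\ge c$. By \eqref{eq:conc}, the mass of $v$ over some fixed arc tends to $0$. In \eqref{eq:gsr}, we take $\rho=1$, and $\chi'$ supported in that arc with integral $\pm2\pi$. This gives $J\to0$.

\medskip\noindent{\bf Case 3: $B_\infty>B_*$ and $\Omega$ is a disc.}
With $R_\eps=R-\eps/2$ and $\delta=\eps/R_\eps$, separation of variables gives
\[
\lambda(\eps,b,\theta)=\eps^{-2}\min_{n\in\Z}\mu\big(B,\delta(n-\theta),\delta\big).
\]
We claim that the modes with $\xi\le0$ have energy at least $\eps^{-2}\Lambda(B)+c\sqrt b$, so that, by part (C) of Theorem~\ref{thm:asy}, they do not give the minimum. If $\eps<2\eps'$, this is Lemma~\ref{lem:curv}. If $\eps\ge2\eps'$, consider such a mode with energy at most $\Theta_0b+c\sqrt b$. By Subsection~\ref{ss:large}, its potential vanishes within $\Oh(b^{-1/2})$ of $\partial\omega_\eps$, so it decays exponentially away from $\partial\omega_\eps$. We cut it off to the inner subring, where it is again a mode with $\xi\le0$. Lemma~\ref{lem:curv} in that subring and \eqref{eq:exp} prove the claim.

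By \eqref{eq:growth}, only $z=\xi/\sqrt B$ close to $z_D$ remains. There, by the gap property, $B^{-1}\mu(B,\sqrt Bz,\delta)-\nu(z,D)$ and its first two $z$-derivatives are $\Oh(\delta)$. So $z\mapsto B^{-1}\mu(B,\sqrt Bz,\delta)$ has a unique minimum near $z_D$, around which its second derivative is $2m(B_\infty)+o(1)$. The admissible values of $z$ form a lattice of step $1/(R_\eps\sqrt b)$, which is translated by $\theta$. This gives the stated formula.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Along a subsequence, $\theta_\eps(b)-\vartheta_\eps$ converges modulo $1$ to some $\theta_0$. By Lemmas~\ref{lem:field} and~\ref{lem:flux}, locally uniformly in $t\ge-1$,
\[
\lambda(\eps,b+t)-\lambda(\eps,b)\longrightarrow t\Lambda'(B_\infty)+E\Big(\theta_0+\frac{|\Omega|}{2\pi}t\Big)-E(\theta_0).
\]
The left side becomes concave after subtracting $\|\Fb\|_\infty^2t^2$. Hence its extreme slopes on $[0,2\pi/|\Omega|]$ converge to those of the right side. As $E$ is even and $1$-periodic, these are $\Lambda'(B_\infty)\pm\mathcal A_\Omega(B_\infty)$.
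\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The function $\sigma_\Omega$ is continuous on $[0,\infty]$, and $\sigma_\Omega(0)=-2\pi|\Omega|/\ell^2<0$. By \eqref{eq:iso} and Theorem~\ref{thm:model}, it is positive on $(B_\circ,\infty]$. It is also positive at $B_\circ$ unless $\Omega$ is a disc, and for a disc it is negative on $[0,B_\circ)$. The corollary now follows from Theorem~\ref{thm:slope}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reentrant}]
We use two potential wells that become resonant at $B_2$. On $\R/2\pi\Z$, consider the measure
\[
V_N=N(\delta_0+\delta_{\pi/2})+\tfrac{32}9\,\mathbf 1_{(\pi/2,2\pi)},
\]
where $\delta_x$ is the Dirac mass at $x$. For $\rho\in[\frac15,1]$, let $e_\rho(\theta)$ be the lowest eigenvalue of $(-i\partial_s-\theta)^2+\rho V_N$. Multiplying transfer matrices, we see that it solves
\[
2\cos2\pi\theta=\mathcal D(e):=\rho^2N^2\mathsf s_1\mathsf s_2+2\rho N(\mathsf s_1\mathsf c_2+\mathsf s_2\mathsf c_1)+\mathcal D_0(e).
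\]
Here $\mathcal D_0$ is entire and independent of $N$, and $\mathsf s_i=\sin(l_i\varpi_i)/\varpi_i$, $\mathsf c_i=\cos(l_i\varpi_i)$, with
\[
l_1=\tfrac\pi2,\qquad l_2=\tfrac{3\pi}2,\qquad \varpi_1^2=e,\qquad \varpi_2^2=e-\tfrac{32}9\rho.
\]
As $N\to\infty$, $e_\rho$ converges uniformly to the Dirichlet value $\frac49+\frac{32}9\rho\le4$.

If $\rho\le\frac13$, this value is a simple zero of $\mathsf s_1\mathsf s_2$. Then $|\mathcal D'|\ge cN^2$ on the band, so $\Lip e_\rho\le CN^{-2}$. If $\rho=1$, it is a simple zero of both $\mathsf s_1$ and $\mathsf s_2$. Then $|\mathcal D|\le2$ forces $e-4=\Oh(1/N)$, so $|\mathcal D'|\le CN$ on the band, and $\Lip e_1\ge c/N$.

Put $B_2=N^{-3/2}$ and $B_1=B_2/2$. By \eqref{eq:smallB}, as $N\to\infty$,
\[
\Lambda'(B_i)\sim\frac{B_i}6,\qquad m(B_i)\to1,\qquad \rho:=\frac{g(B_1)m(B_2)}{m(B_1)g(B_2)}\to\frac14.
\]
So we can fix $N$ such that
\[
\Lambda'(B_1)>\tfrac12m(B_1)\Lip e_\rho\qquad\text{and}\qquad\Lambda'(B_2)<\tfrac12m(B_2)\Lip e_1.
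\]

It remains to realize the potential by a curvature. For a smooth periodic function $h$, the polar curve $r=1+n^{-2}h(\vartheta)\cos n\vartheta$ tends to the unit circle in $C^1$ as $n\to\infty$. Its curvature is $1+h\cos n\vartheta+\Oh(1/n)$, so $k^2$ tends weakly to $1+h^2/2$. By a diagonal argument, there are smooth domains tending to the unit disc in $C^1$ for which $k^2ds$ tends weakly to $1+\frac{m(B_2)}{g(B_2)}V_N$.

Since $H^1$ embeds compactly into the continuous functions, $E_1(B_1,\cdot)$ and $E_1(B_2,\cdot)$ converge uniformly to $m(B_1)e_\rho$ and $m(B_2)e_1$, up to additive constants. Their Lipschitz constants converge as well, and $|\Omega|/2\pi\to\frac12$. Any domain far enough in the sequence has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:GL}}

If $\lambda(\eps,H)<\kappa^2$, a small multiple of a ground state, paired with $\Fb$, has negative energy. The minimizers of $\mathcal E_\eps$ are then non-trivial.

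Conversely, let $(\psi,\Ab)$ be a non-trivial critical point. The maximum principle gives $|\psi|\le1$. Put
\[
\mathbf a=H(\Ab-\Fb),\qquad X=\|\curl\mathbf a\|_{L^2(\Omega)},\qquad \mathbf j=\operatorname{Im}\big(\bar\psi(\nabla-iH\Ab)\psi\big).
\]
Varying the functional in the directions $\psi$ and $\mathbf a$, we get
\[
\|(\nabla-iH\Ab)\psi\|^2=\kappa^2\|\psi\|^2-\kappa^2\|\psi\|_4^4,\qquad X^2=\int_{\Omega_\eps}\mathbf a\cdot\mathbf j.
\]
The div-curl inequality gives $\|\mathbf a\|_{H^1(\Omega)}\le CX$. The trace theorem on the parallel curves then gives $\|\mathbf a\|_{L^4(\Omega_\eps)}\le C\eps^{1/4}X$. Also $\|\psi\|\le C\eps^{1/4}\|\psi\|_4$. By H\"older's inequality,
\[
X^2\le\|\mathbf a\|_{L^4(\Omega_\eps)}\|\psi\|_4\,\kappa\|\psi\|\le C\kappa\,\eps^{1/2}X\|\psi\|_4^2.
\]
Since $\|\mathbf a\psi\|\le CX$, we obtain
\[
\|(\nabla-iH\Fb)\psi\|^2=\|(\nabla-iH\Ab)\psi\|^2+2X^2+\|\mathbf a\psi\|^2\le\kappa^2\|\psi\|^2-(1-C\eps)\kappa^2\|\psi\|_4^4,
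\]
where $C$ depends only on $\Omega$. Hence $\lambda(\eps,H)<\kappa^2$ as soon as $C\eps<1$.

For (A), choose $\bar B>B_\circ$ with $\Lambda(\bar B)<K^2$. For small $\eps$, \eqref{eq:lead} gives $\lambda(\eps,H)<\kappa^2$ for all $H\le\bar B/\eps^2$. Beyond this field, $\lambda(\eps,\cdot)$ is increasing by Corollary~\ref{cor:threshold}. So $\mathcal S(\eps,\kappa)$ is an interval.

For (B), choose $B<B_\circ$ with $\Lambda(B)=K^2$. By Theorem~\ref{thm:slope}, there are fields $H_1<H_2$, both equal to $B/\eps^2+\Oh(1)$, with $\lambda(\eps,H_1)>\lambda(\eps,H_2)$. Take $\kappa_\eps^2$ strictly between these two values. Then $\eps\kappa_\eps\to K$ by \eqref{eq:lead}. The set $\mathcal S(\eps,\kappa_\eps)$ contains $H_2$ and all small fields, but not $H_1$. \qed

\end{document}
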